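\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Very transitive actions on surfaces over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Mangolte determined the real projective surfaces whose birational diffeomorphisms act very transitively on each connected component. We extend their classification to all local fields other than $\CC$, in every characteristic. The components are replaced by a canonical finite partition of the set of rational points into open subsets. This partition is trivial for rational surfaces, and at almost all places of a number field. It refines $R$-equivalence, and we show that it can be strictly finer.
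\end{abstract}

\maketitle

\section{Introduction}

A surface with very few automorphisms may have many birational transformations without rational base-points. The purpose of this paper is to decide, over a local field, when these transformations can move finite sets of rational points freely.

Let $k$ be a local field other than $\CC$, that is, $\RR$, a finite extension of $\QQ_p$, or $\FF_q((t))$. For smooth projective surfaces $X,Y$ over $k$, an \emph{isomorphism} $X(k)\to Y(k)$ is a birational map $X\dashrightarrow Y$ over $k$ which is regular on $X(k)$ and whose inverse is regular on $Y(k)$. We write $\Aut(X(k))$ for the resulting automorphism group.

Following work of Biswas and Huisman \cite{BH}, Huisman and Mangolte \cite{HM} proved that $\Aut(X(\RR))$ is $n$-transitive for all $n$ when $X$ is rational over $\RR$. Koll\'ar and Mangolte \cite{KM} proved that it is then dense in the diffeomorphism group. Blanc and Mangolte \cite[Theorem~1]{BM} treated all real surfaces: $\Aut(X(\RR))$ is very transitive on each connected component exactly when $X$ is geometrically rational and $X(\RR)$ has at most three components. The analogous groups over finite fields are studied in \cite{Can,ALNZ}. We know of no such classification over a non-archimedean field. There $X(k)$ is totally disconnected, so finding a substitute for the components is part of the problem.

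\setcounter{thm}{-1}
\begin{dfn}
Let a group $G$ act on a set endowed with a partition. The action is \emph{very transitive on each part} if, for all $n$ and all $n$-tuples of distinct points $(x_i)$ and $(y_i)$ such that $x_i$ and $y_i$ lie in the same part for each $i$, some $g\in G$ satisfies $g(x_i)=y_i$ for all $i$.
\end{dfn}

Here is our main result. The Picard number over the ground field is denoted by $\rho$.

\begin{thm}\label{thm:main}
Let $k\ne\CC$ be a local field, and let $X$ be a smooth projective geometrically irreducible surface over $k$ with $X(k)\ne\emptyset$. The following are equivalent:
\begin{enumerate}
\item $X(k)$ has a finite partition into open subsets such that $\Aut(X(k))$ is very transitive on each part;
\item some orbit of $\Aut(X(k))$ in $X(k)\times X(k)$ has non-empty interior;
\item $X$ is geometrically rational, and
\[K_{X_0}^2+2\rho(X_0)\ge5\]
for one, or equivalently every, birational morphism $X\to X_0$ onto a minimal surface over $k$.
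\end{enumerate}
When they hold, exactly one partition as in \textup{(1)} is invariant under $\Aut(X(k))$. Each of its parts is contained in an $R$-equivalence class. For $k=\RR$, its parts are the connected components.
\end{thm}

We call these parts the \emph{pieces} of $X(k)$. By Comessatti's classification (see \cite[\S3]{BM}), a geometrically rational real surface satisfies the inequality in (3) if and only if it has at most three components. So the case $k=\RR$ recovers the theorem of Blanc and Mangolte. Over other fields the inequality also covers minimal surfaces with no real counterpart: conic bundles with seven singular fibres, and del Pezzo surfaces of degree $3$, $4$, $5$ or $6$ with $\rho=1$. The latter carry no conic bundle, so the fibrewise constructions of \cite{HM,BM} do not apply to them.

The next result extends the theorem of Huisman and Mangolte. Its second part shows that, in contrast with the real case, many non-rational surfaces have an $n$-transitive group for all $n$.

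\begin{thm}\label{thm:one}
Let $k$ and $X$ be as in Theorem~\ref{thm:main}. If $\Aut(X(k))$ is $2$-transitive on $X(k)$, then it is $n$-transitive for every $n$. Moreover:
\begin{enumerate}
\item this is the case whenever $X$ is rational over $k$;
\item if a smooth projective surface $Y$ over a number field $L$ satisfies condition \textup{(3)} of Theorem~\ref{thm:main} over $L$, then, for all but finitely many places $v$, the group $\Aut(Y(L_v))$ is $n$-transitive on $Y(L_v)$ for every $n$.
\end{enumerate}
\end{thm}

Two points are $R$-equivalent if they are joined by a chain of images of $\PP^1(k)$ under morphisms $\PP^1\to X$. On a geometrically rational surface the classes are open and finite in number, and for $k=\RR$ they are the connected components \cite[Corollaries~1.5 and~1.7]{Ko99}. There is only one class at almost all places of a number field \cite{KS}. It is therefore natural to expect that the pieces are the $R$-equivalence classes. This is false.

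\begin{thm}\label{thm:cubic}
Let $\theta$ be a primitive cube root of unity, let $k=\QQ_2(\theta)$, and let $X$ be the cubic surface $x_0^3+x_1^3+x_2^3+\theta x_3^3=0$. Then $\Aut(X(k))$ permutes the nine fibres of the reduction map $X(k)\to X(\FF_4)$, and some $R$-equivalence class contains more than one piece.
\end{thm}

This surface and its nine residue classes appear in Manin's book \cite{Man}. Kanevsky, Salazar and Harvey \cite{KSH} have recently shown that it has a single $R$-equivalence class; our proof does not depend on their result. We have no general formula for the number of pieces. In particular, we do not know whether pieces and $R$-equivalence classes coincide in degree $4$.

\subsection*{Strategy of the proof}
We first prove that all orbits of tuples of distinct points are open. On conic bundles we use the twisting maps of \cite{HM} along two fibrations, as in \cite{BM}. On cubic and quartic surfaces we use Bertini and Geiser involutions centred at a moving pair of conjugate points. The poles of their derivatives show that the points of a tuple move independently.

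Over $\RR$, connectedness would now finish the proof. In general, one must move a point by a definite amount while fixing an arbitrary finite set. On cubic and quartic surfaces we achieve this by letting the two conjugate base-points collide. We pass to non-minimal surfaces by changing the contracted curves, an idea taken from \cite{BH,BM}.

\subsection*{Outline of the article}
Sections~\ref{sec:not} and~\ref{sec:min} contain the notation, the classification of minimal surfaces and the construction of the pieces. Section~\ref{sec:conic} treats conic bundles, Section~\ref{sec:dp} cubic and quartic surfaces, and Section~\ref{sec:blow} their blow-ups. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Notation}\label{sec:not}

Unless otherwise stated, surfaces are smooth, projective, geometrically irreducible, defined over $k$, and have a $k$-point. Topological terms applied to $V(k)$ refer to the topology of $k$, whereas ``general'' refers to the Zariski topology. If $V$ is smooth and geometrically irreducible, then $V(k)$ is an analytic manifold, and a proper closed subset of $V_{\bar k}$ meets it in a nowhere dense set.

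We fix a separable quadratic extension $k'/k$, with conjugation $a\mapsto\bar a$. A \emph{conjugate pair} on $V$ is a pair $(a,\bar a)$ with $a\in V(k')\setminus V(k)$. If $\dim V>0$, the conjugate pairs with $a$ in a given non-empty open subset of $V(k')$ are Zariski dense in $V\times V$. This is the preceding remark, applied to the Weil restriction of $V_{k'}$.

We often use two elementary facts. Blowing up a separable closed point of degree at least $2$ does not change the isomorphism class of $X(k)$. An isomorphism $X(k)\to Y(k)$ is a local isomorphism of varieties at each $k$-point, so it lifts to the blow-ups of corresponding $k$-points.

Let $Z$ be a del Pezzo surface of degree $1$ or $2$, and put $e=2/K_Z^2$. The system $|-eK_Z|$ defines a double cover, whose involution $\sigma$ is the Bertini or Geiser involution (see \cite{DM} for characteristic $2$). It is defined over the ground field and varies algebraically in families. It acts on the Picard group by $A\mapsto e(A\cdot K_Z)K_Z-A$. It preserves every smooth curve $D\in|-K_Z|$, and
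\begin{equation}\label{eq:sigma}
z+\sigma(z)\sim -eK_Z|_D\qquad(z\in D).
\end{equation}

A \emph{conic bundle} is a morphism $\pi\colon X\to\PP^1$ whose geometric fibres are smooth conics or pairs of distinct lines. It has $8-K_X^2$ singular fibres. Their singular points are the \emph{nodes} of $\pi$.

\section{Minimal surfaces and open orbits}\label{sec:min}

We need the following results of Manin and Iskovskikh \cite{Man,Is79,Is96}.

\begin{thm}\label{thm:isk}
Let $X$ be a minimal geometrically rational surface over $k$.
\begin{enumerate}
\item Either $X$ is a del Pezzo surface with $\rho(X)=1$, or $X$ has a conic bundle structure and $\rho(X)=2$.
\item If $X$ is rational, it is $\PP^2$, a quadric, a Hirzebruch surface, or a del Pezzo surface of degree $5$ or $6$ with $\rho(X)=1$.
\item If $K_X^2\le0$, every element of $\Bir(X)$ preserves the conic bundle structure, and its action on $\PP^1$ preserves the image of the singular fibres.
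\item Suppose that $\rho(X)=1$. If $K_X^2=1$, then $\Bir(X)=\Aut(X)$. If $K_X^2=2$, then $\Bir(X)$ is generated by $\Aut(X)$ and Bertini involutions centred at $k$-points. If $K_X^2=3$ and $k$ is perfect, it is generated by $\Aut(X)$, Geiser involutions centred at $k$-points and Bertini involutions centred at points of degree~$2$.
\end{enumerate}
\end{thm}

The classification over imperfect fields is given in \cite{BFSZ}; see Theorem~C there for (2). Assertion (3) also follows by passing to the perfect closure. In (4), the only additional issue is whether the centres are rational when $K_X^2\le 2$. The Noether--Fano inequality, which holds for regular surfaces, gives a closed point $p$ of multiplicity $m>n$ for a system without fixed part in $|-nK_X|$. Then $m^2\deg p\le n^2K_X^2$ forces $\deg p<K_X^2$, as required.

In the rest of this section $X$ is any surface and $G=\Aut(X(k))$.

\begin{lem}\label{lem:general}
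If every orbit of $G$ in $X(k)$ is Zariski dense, then $G$ can send any finite subset of $X(k)$ into any dense Zariski open subset $U$.
\end{lem}

\begin{proof}
Let $O\subset X(k)^n$ be an orbit, with the Zariski topology. Since $G$ acts transitively on $O$ by homeomorphisms, it permutes the irreducible components of $O$ transitively. For each $i$, some component has Zariski dense $i$-th projection, hence all of them do. On a fixed component, the conditions $x_i\in U$ therefore define non-empty open subsets, and these have a common point.
\end{proof}

\begin{dfn}
The surface $X$ is \emph{mobile} if, for every $n$, the orbit of every $n$-tuple of distinct points is open in $X(k)^n$. We write $x\approx y$ if, for every finite set $S\subset X(k)\setminus\{x,y\}$, some element of $G$ fixes $S$ pointwise and sends $x$ to $y$.
\end{dfn}

\begin{lem}\label{lem:pieces}
Suppose that $X$ is mobile.
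\begin{enumerate}
\item The relation $\approx$ is a $G$-invariant equivalence relation. Each class with more than one element is open.
\item To prove $x\approx y$, it suffices to consider sets $S$ contained in a given dense subset of $X(k)$.
\item Suppose that all classes are open. Then they are closed and finite in number, and they refine every $G$-invariant open partition. They form the only $G$-invariant open partition such that $G$ is very transitive on each part.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The relation is reflexive, symmetric and invariant. So the pairs of distinct related points form a union of orbits, which is open. Let $x\approx y\approx z$ be distinct, and let $S$ avoid $x$ and $z$. There is a point $y'\notin S$ near $y$ with $x\approx y'\approx z$. Moving $x$ to $y'$ and then to $z$ proves transitivity. If a class contains two points $x\ne y$, it contains all points near $x$, since these are related to $y$.

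(2) Let $x\ne y$. The orbit of $(x,y,S)$ is open, so it contains some $(x,y,S')$ with $S'$ in the dense subset. An element which works for $S'$ is conjugate to one which works for $S$.

(3) Finiteness follows from the compactness of $X(k)$. Let $(x_i)$ and $(y_i)$ be tuples of distinct points with $x_i\approx y_i$. Choose distinct points $z_i\approx x_i$, different from all the $x_j$ and $y_j$. Both tuples can be sent to $(z_i)$ by moving one point at a time and fixing the others. Thus $G$ is very transitive on each class.

Let $P$ be a part of an invariant open partition, and let $x\in P$ and $y\approx x$. Some element of $G$ sends $x$ to $y$ and fixes a point of $P$. It preserves $P$, so $y\in P$. Conversely, if $G$ is very transitive on each part of a partition, each part lies in a class by definition.
\end{proof}

From now on the \emph{pieces} of a mobile surface are the classes of $\approx$. They are all open as soon as every orbit in $X(k)$ meets a piece with more than one element.

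\section{Conic bundles}\label{sec:conic}

\begin{dfn}
A conic bundle $(X,\pi)$ is \emph{admissible} if $K_X^2\ge1$ and each singular fibre over a $k$-point is irreducible over $k$, so that its node is its only $k$-point. A conic bundle is \emph{good} if $X$ is a del Pezzo surface of degree $1$ or $2$ and $\sigma$ sends no node of $\pi$ to a node of $\pi$.
\end{dfn}

Minimal conic bundles with $K_X^2\ge1$ are admissible. Being good is a geometric condition, which is open in families.

\begin{lem}\label{lem:good}
For each admissible conic bundle $X$, there is a good admissible conic bundle $X'$ and an isomorphism $X(k)\to X'(k)$ over $\PP^1$.
\end{lem}

\begin{proof}
After blowing up general conjugate pairs, we may assume that $K_X^2\in\{1,2\}$. Let the singular fibres lie over $t_1,\dots,t_r\in\bar k$. We first work over $\bar k$. For $y\in(\PP^1)^r$, let $S_y$ be the blow-up of $\PP^1\times\PP^1$ at the points $(t_j,y_j)$. It is a conic bundle for the first projection, with nodes $x_1,\dots,x_r$.

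We claim that $S_y$ is good for general $y$. By openness it is enough to find, for each $i$, one $y$ such that $S_y$ is del Pezzo and $\sigma(x_i)$ is not a node. Choose an elliptic curve $D$ with a double cover $D\to\PP^1$ which is ramified over $t_i$ and over no other $t_j$. Denote its fibre class by $F$, and choose $p_j\in D$ above $t_j$. Together with a general class $M\in\Pic^2(D)$, this cover embeds $D$ in $\PP^1\times\PP^1$. Blowing up the $p_j$ gives a surface $S_y$ on which $D$ is a smooth anticanonical curve. The only node on $D$ is $x_i$.

If $S_y$ is not del Pezzo, it contains a $(-2)$-curve disjoint from $D$. Such a curve is not in a fibre, so it gives a relation $\alpha F+\beta M\sim\sum n_jp_j$ on $D$ with $\beta\ne0$. There are finitely many possible classes of $(-2)$-curves, so this does not happen for general $M$. Next, $\sigma(x_i)$ lies on $D$. By \eqref{eq:sigma} it equals $x_i$ only if $2x_i\sim e(2F+2M-\sum p_j)$, which also fails for general $M$. The claim follows.

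Now $X_{\bar k}$ is a blow-up of a Hirzebruch surface at points over the $t_j$. We may take its index to be even, by changing the component contracted in one fibre. So an even number of elementary transformations in distinct smooth fibres turns $X_{\bar k}$ into some $S_y$, and we choose coordinates with $y_j\ne0,\infty$. Let $h$ be the quotient of two general polynomials of degree $r$. The map $(t,u)\mapsto(t,h(t)u)$ consists of elementary transformations in $2r$ further smooth fibres. It replaces $(y_j)$ by the general tuple $(h(t_j)y_j)$.

Hence, for some $N$, the $2N$-tuples of points in distinct smooth fibres whose elementary transform is good form a non-empty Zariski open subset of $X^{2N}_{\bar k}$. This subset contains a tuple of $N$ conjugate pairs. The corresponding transformation is defined over $k$. Since conjugate points of the tuple lie in distinct fibres, it is an isomorphism over a neighbourhood of $\PP^1(k)$.
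\end{proof}

The following version of the twisting maps of \cite{HM} works in all characteristics.

\begin{lem}\label{lem:twist}
Let $F=\pi^{-1}(t_0)$ be a smooth fibre of a conic bundle, let $z\in F(k)$, and let $T\subset\PP^1(k)\setminus\{t_0\}$ be finite. Every translation of $F\setminus\{z\}\cong\mathbb A^1$ by $s\in k$ is induced by an element $g_s\in\Aut(X(k))$ which satisfies $\pi g_s=\pi$ and is the identity on $\pi^{-1}(T)$. For small $s$, the $g_s$ can be chosen to form an analytic family with $g_0=\mathrm{id}$.
\end{lem}

\begin{proof}
Write $X=\{q=0\}\subset\PP(V)$, where $V$ is a bundle of rank $3$ on $\PP^1$ and $q$ is a quadratic form with values in a line bundle $\mathcal L$. Let $b$ be its polar form. For local sections $u$ of $V\otimes\mathcal L^{-1}$ and $v$ of $V$, put $N=1+b(u,v)+q(u)q(v)$. Where $N\ne0$, the map
\[
x\mapsto x+\frac{(1+b(u,v))\,b(v,x)-q(v)\,b(u,x)}{N}\,u-\frac{b(u,x)+q(u)\,b(v,x)}{N}\,v
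\]
is an isometry of $V$. Indeed, it is conjugation by $1+uv$ in the Clifford algebra, and $(1+uv)(1+vu)=N$.

At $t_0$, choose coordinates with $q=x_1^2-x_0x_2$ and $z=(1:0:0)$. Let $B$ be the affine curve obtained by removing a non-rational closed point from $\PP^1$. Choose sections $u,v$ over $B$ with $u(t_0)=(1,0,0)$, $v(t_0)=(0,1,0)$ and $u|_T=0$. Let $h\in k(t)$ have no pole on $\PP^1(k)$, with $h(t_0)=s$. The isometry attached to $(hu,v)$ is the identity over $T$, and over $t_0$ it is
\[(x_0,x_1,x_2)\mapsto(x_0+2sx_1+s^2x_2,\ x_1+sx_2,\ x_2),\]
which induces the translation by $s$. It defines an element of $\Aut(X(k))$ provided that
\[N_h=1+h\,b(u,v)+h^2q(u)q(v)\]
has no zero on $\PP^1(k)$.

For small $s$ we take $h=s$, using the compactness of $\PP^1(k)$. For arbitrary $s$, assume $t_0=0$ and take $h(t)=s/P(t/\varepsilon)$, where $P$ is an irreducible quadratic polynomial with $P(0)=1$. As $\varepsilon\to0$, the function $h$ stays uniformly bounded on $\PP^1(k)$, and tends to $0$ uniformly outside each neighbourhood of $t_0$. Both $b(u,v)$ and $q(u)q(v)$ vanish at $t_0$, so $N_h\to1$ uniformly.
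\end{proof}

\begin{prop}\label{prop:conic}
An admissible conic bundle is mobile, and its pieces are open. Two $k$-points of a smooth fibre lie in the same piece.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:good} we may assume that $(X,\pi)$ is good. Put $\pi_1=\pi$ and $\pi_2=\pi\sigma$. A fibre $F$ satisfies $F\cdot\sigma(F)=4e>0$, so each $\pi_j$ is non-constant on the smooth fibres of the other. The map $\pi_j^*\Omega^1_{\PP^1}\to\Omega^1_X$ vanishes exactly at the nodes of $\pi_j$, so its image is saturated and determines these nodes. The two images are therefore different. Hence the points at which the two fibres are smooth curves meeting transversally form a dense Zariski open subset $U$.

Both fibrations are admissible and they have no common node. So each $k$-point lies on a smooth fibre $F$ of one of them. By Lemma~\ref{lem:twist}, its orbit contains $F(k)$, and then the $k$-points of infinitely many fibres of the other fibration. It is thus Zariski dense, and Lemma~\ref{lem:general} moves any tuple $(x_1,\dots,x_n)$ of distinct points into $U$.

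For $i\ne j$, Lemma~\ref{lem:twist} lets us move $x_i$ along its $\pi_1$-fibre while fixing $x_j$: take $z=x_j$ or $T=\{\pi_1(x_j)\}$, as appropriate. An arbitrarily small such move gives $\pi_2(x_i)\ne\pi_2(x_j)$. The same works with the two fibrations exchanged. Small moves preserve the open conditions already obtained, so we may assume that both $\pi_1$ and $\pi_2$ are injective on the tuple. Lemma~\ref{lem:twist} now gives $2n$ analytic families, each moving one $x_i$ with non-zero velocity along one of its two fibres and fixing the other points. Their composition gives a submersion to $X(k)^n$. Hence $X$ is mobile.

If $x,y$ lie on a smooth fibre $F$, then $x\approx y$ by Lemma~\ref{lem:twist} and Lemma~\ref{lem:pieces}(2), applied to the dense subset $X(k)\setminus F$. Thus no piece is a single point.
\end{proof}

\section{Cubic and quartic surfaces}\label{sec:dp}

In this section $X$ is a del Pezzo surface of degree $d\in\{3,4\}$, embedded in $\PP^d$ by $H=-K_X$, and $e=2/(d-2)$. A \emph{smooth section} is a smooth hyperplane section. It is a curve of genus one.

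Let $W\subset X\times X$ be the open set of pairs $w=(a,b)$ of distinct points whose blow-up $Z_w$ is del Pezzo. Denote the exceptional curves by $E_a,E_b$. The involution $\sigma_w$ of $Z_w$ induces a birational involution $f_w$ of $X$, regular outside $\{a,b\}$. It is a local isomorphism at $x$ if neither $x$ nor $f_w(x)$ is in $\{a,b\}$. On a smooth section $D$ through $a$ and $b$, formula \eqref{eq:sigma} reads
\begin{equation}\label{eq:f}
z+f_w(z)\sim e(H-a-b).
\end{equation}

The next three lemmas are geometric. They hold over any algebraically closed field.

\begin{lem}\label{lem:U}
Every point of $X$ lies on a smooth section. There is a dense open subset $U\subset X$, disjoint from the lines of $X$, such that every line of $\PP^d$ meeting $U$ lies in the hyperplane of a smooth section.
\end{lem}

\begin{proof}
The singular hyperplane sections form an irreducible variety $X^\vee$ of dimension at most $d-1$. If $X^\vee$ were a hyperplane, some point $z$ would lie on all tangent planes of $X$. The tangent plane is not constant along a line of $X$, because the line has normal bundle $\mathcal O(-1)$ and not $\mathcal O(1)$. So $z$ would lie on every line of $X$, whereas $X$ contains skew lines. Thus $X^\vee$ is not a hyperplane, which gives the first assertion.

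It follows that $X^\vee$ contains at most a one-dimensional family of linear spaces of dimension $d-2$. So the lines of $\PP^d$ which lie in the hyperplane of no smooth section form a family of dimension at most one. The lines of $X$ are among them, and the others meet $X$ in finite sets. Together they meet $X$ in a subset of a curve.
\end{proof}

\begin{lem}\label{lem:Gamma}
Let $D$ be a smooth section and let $x\in D$. Then
\[\Gamma_{D,x}=\{(a,b)\in D^2\mid (e+1)a+eb+x\sim eH\}\]
is an irreducible curve whose general point lies in $W$. The class of $n_1a+n_2b$ is non-constant on it unless $(n_1,n_2)\in\ZZ\,(e+1,e)$.

Moreover, for every $x\in X$, a general $f_w$ is a local isomorphism at $x$, and the rational map $w\mapsto f_w(x)$ is dominant.
\end{lem}

\begin{proof}
Since $e$ and $e+1$ are coprime, $\Gamma_{D,x}$ is a translate of the image of $\Pic^0(D)$ under $t\mapsto(et,-(e+1)t)$. This gives irreducibility and the assertion on $n_1a+n_2b$. In particular, $a\ne b$ at a general point.

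The blow-up $Z$ of $a$ and $b$ contains $D$ as a smooth anticanonical curve. If $Z$ is not del Pezzo, it contains a $(-2)$-curve $R$ disjoint from $D$. Its class $A-n_1E_a-n_2E_b$, with $A\in\Pic(X)$, belongs to a finite set, and $n_1a+n_2b\sim A|_D$. We have $(n_1,n_2)\ne(0,0)$ because $X$ is del Pezzo. The projection of $E_a$ to the negative definite space $K_Z^\perp$ has square $-1-1/K_Z^2$. The Cauchy--Schwarz inequality gives
\[n_1^2=(R\cdot E_a)^2\le 2(1+1/K_Z^2)=2+e<(e+1)^2 .\]
Thus $(n_1,n_2)\notin\ZZ\,(e+1,e)$, and only finitely many points of $\Gamma_{D,x}$ are outside $W$.

In particular $D^2\cap W$ is dense in $D^2$. By \eqref{eq:f}, for general $w\in D^2$ neither $x$ nor $f_w(x)$ is in $\{a,b\}$, and the points $f_w(x)$ are dense in $D$. The smooth sections through $x$ cover a dense subset of $X$, which gives the last assertion.
\end{proof}

For $w\in W$ and $\tau\in T_wW$, consider the vector field
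\[\xi_{w,\tau}(x)=(d_xf_w)^{-1}\bigl(\partial_\tau f_w(x)\bigr),\]
defined where $f_w$ is a local isomorphism. It is the derivative of $f_wf_{w'}$ at $w'=w$. We denote by $\PP(T_X)$ the variety of tangent directions of $X$, to which vector fields lift.

\begin{lem}\label{lem:span}
Let $x_1,\dots,x_n\in U$ be distinct, and let $\ell$ be a tangent direction at $x_1$. Let $\Omega\subset W$ be a Zariski dense set of parameters for which $f_w$ is a local isomorphism at all the $x_i$. Then the fields $\xi_{w,\tau}$ with $w\in\Omega$ span the tangent space of $\PP(T_X)\times X^{n-1}$ at $(\ell,x_2,\dots,x_n)$.
\end{lem}

\begin{proof}
Trivialise $T_X$ near $x_1$ by local coordinates, and let $\eta_1$ span $\ell$. If the statement fails, all these fields satisfy a non-trivial relation
\begin{equation}\label{eq:rel}
\mu\bigl(\partial_{\eta_1}\xi(x_1)\bigr)+\sum_i\lambda_i\bigl(\xi(x_i)\bigr)=0,
\end{equation}
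where $\lambda_i\in T^*_{x_i}X$, and $\mu\in T^*_{x_1}X$ vanishes on $\ell$. Each term is a rational $1$-form on $W$, so \eqref{eq:rel} holds identically. If $\mu\ne0$, put $(x,\nu)=(x_1,\mu)$ and $\eta=\eta_1$. Otherwise put $(x,\nu)=(x_i,\lambda_i)$ for some $\lambda_i\ne0$, and let $\eta$ span $\ker\nu$. We shall find a parameter at which the left-hand side has a pole.

Let $I$ be the variety of pairs $(D,w)$, where $D$ is a smooth section through $x$ and $w=(a,b)\in\Gamma_{D,x}$. It is irreducible, being proper over an irreducible base with irreducible one-dimensional fibres. By Lemma~\ref{lem:Gamma}, the open subset $I^0$ where $w\in W$ and $x\notin\{a,b\}$ meets every fibre. On $I^0$ we have $f_w(x)=a$. Consider the following open conditions on $I^0$.

The first is $d_xf_w(\eta)\ne0$. It holds when $D$ is tangent to $\eta$, since $f_w$ induces an automorphism of $D$. Such a $D$ exists by Lemma~\ref{lem:U}.

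The others require $f_w$ to be a local isomorphism at a point $y=x_j\ne x$. By Lemma~\ref{lem:U} we can choose $D$ through $y$. For general $w\in\Gamma_{D,x}$ we then have $y\notin\{a,b\}$ and $f_w(y)\sim a+x-y$. This point differs from $a$, and it differs from $b$ for general $w$, since $a-b$ is non-constant.

By irreducibility, some $(D,w_0)\in I^0$ satisfies all these conditions. Choose local coordinates $(u,v)$ on $X$ at the first point of $w_0$. For $(w,z)$ near $(w_0,x)$, the map $z\mapsto\sigma_w(z)$ is a local isomorphism to $Z_w$, and $\sigma_{w_0}(x)\in E_a$. In a suitable chart of the blow-up we can therefore write
\[u(f_w(z))=u(a)+r,\qquad v(f_w(z))=v(a)+rs.\]
Here $r,s$ are regular functions of $(w,z)$, they are local coordinates in $z$ for fixed $w$, and $r(w_0,x)=0$. The function $r(\cdot,x)$ is not identically zero, by Lemma~\ref{lem:Gamma}. Differentiation gives
\[\xi_{w,\tau}=\partial_\tau\bigl(u(a)+r\bigr)\,\partial_r+\Bigl(\partial_\tau s+\frac{\omega(\tau)}{r}\Bigr)\partial_s,\qquad \omega=d\bigl(v(a)\bigr)-s\,d\bigl(u(a)\bigr).\]
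At $(w_0,x)$ the form $\omega$ is non-zero, and $\partial_s$ spans the kernel of $d_xf_{w_0}$. By the first condition, $dr(\eta)\ne0$ and $\nu(\partial_s)\ne0$ there. By the other conditions, the terms of \eqref{eq:rel} at points different from $x$ are regular at $w_0$.

If $\mu\ne0$, multiply \eqref{eq:rel} by $r(\cdot,x)^2$ and evaluate at $w_0$. This gives $dr(\eta)\,\nu(\partial_s)\,\omega=0$. If $\mu=0$, multiplying by $r(\cdot,x)$ gives $\nu(\partial_s)\,\omega=0$. Both are contradictions.
\end{proof}

We return to the local field $k$. The Weil restriction of $X_{k'}$ contains an open subset $W'$ which is a form of $W$. Its $k$-points are the conjugate pairs in $W$. The family $(f_w)$ is defined over $k$ when parametrised by $W'$. For $w\in W'(k)$ the involution $f_w$ has no rational base-point, so it belongs to $\Aut(X(k))$.

\begin{prop}\label{prop:dpmobile}
The surface $X$ is mobile. If $x_1,\dots,x_n$ are distinct $k$-points of $U$ and $\ell$ is a rational tangent direction at $x_1$, the orbit of $(\ell,x_2,\dots,x_n)$ is open in $\PP(T_X)(k)\times X(k)^{n-1}$.
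\end{prop}

\begin{proof}
By Lemma~\ref{lem:span} with $\Omega=W'(k)$, the fields attached to finitely many $w_1,\dots,w_N\in W'(k)$ span the tangent space. The map
\[(w_1',\dots,w_N')\mapsto f_{w_1}f_{w_1'}\cdots f_{w_N}f_{w_N'}(\ell,x_2,\dots,x_n)\]
is then a submersion at $(w_1,\dots,w_N)$. This proves the second assertion. By Lemmas~\ref{lem:Gamma} and~\ref{lem:general}, any tuple can be moved into $U$, which gives the first.
\end{proof}

We now let the two base-points collide. Let $p\in X(k)$, and let $\ell$ be a line over $k$ tangent to $X$ at $p$. Let $\mathcal D$ be the variety of smooth sections whose hyperplane contains $\ell$, and assume that it is non-empty. For $D\in\mathcal D$ and $z\in D$, define $z^D\in D$ by
\[z+z^D\sim e(H-2p).\]

\begin{lem}\label{lem:collide}
The points $p^D$, for $D\in\mathcal D(k)$, lie in the orbit of $p$ and in a single piece.
\end{lem}

\begin{proof}
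The pairs $(D,z)$ with $D\in\mathcal D$, $z\in D$ and $z,z^D\notin\ell$ form a variety which dominates $X$. The hyperplanes containing $\ell$ and a given $k$-point form a projective space over $k$. Hence there is a dense subset $A\subset X(k)$ such that each $z\in A$ lies on some $D_z\in\mathcal D(k)$ with $z^*:=z^{D_z}\notin\ell$. Fix these choices.

Let $D\in\mathcal D(k)$. Since $D^2\cap W$ is dense in $D^2$, there are conjugate pairs $w_j=(a_j,\bar a_j)\in D^2\cap W$ with $a_j\to p$. By \eqref{eq:f}, we have $f_{w_j}(p)\to p^D$.

The lines $\ell_j$ through $a_j$ and $\bar a_j$ converge to the tangent line of $D$ at $p$, which is $\ell$. For $z\in A$, the planes $\langle\ell_j,z^*\rangle$ thus converge to $\langle\ell,z^*\rangle$. So $D_z$ is a limit of smooth sections over $k$ passing through $a_j$, $\bar a_j$ and $z^*$. Apply \eqref{eq:f} on these sections. Since the addition of divisor classes is algebraic in families, we get $f_{w_j}(z^*)\to(z^*)^{D_z}=z$.

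Let $z_1,\dots,z_n\in A$ be distinct and different from $p^D$. We have shown that
\[f_{w_j}(p,z_1^*,\dots,z_n^*)\longrightarrow(p^D,z_1,\dots,z_n).\]
The orbit of the limit is open, so it contains $(p,z_1^*,\dots,z_n^*)$. This last tuple does not depend on $D$. The case $n=0$ gives the first assertion, and Lemma~\ref{lem:pieces}(2) gives the second.
\end{proof}

\begin{lem}\label{lem:nodal}
Suppose that $d=4$ and $\mathcal D\ne\emptyset$. Let $C$ be a geometrically integral hyperplane section over $k$ which is singular at $p$, with $\ell$ in its tangent cone. Then all but finitely many points of $C(k)$ are of the form $p^D$ with $D\in\mathcal D(k)$.
\end{lem}

\begin{proof}
Each $D\in\mathcal D$ meets $C$ with multiplicity at least $3$ at $p$. Since $p^D\sim H-3p$, the divisor cut by $C$ on $D$ is $3p+p^D$. The hyperplanes containing $\ell$ form a projective plane, in which the complement of $\mathcal D$ contains only finitely many lines. So all but finitely many planes through $\ell$ lie in the hyperplane of a member of $\mathcal D$. Each exceptional plane meets $C$ in a finite set. A point $x\in C(k)\setminus\ell$ outside these planes lies on some $D\in\mathcal D(k)$, and then $x=p^D$.
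\end{proof}

\begin{prop}\label{prop:dp}
If $p\in U$ and $\ell$ is general, there are infinitely many points $p^D$ with $D\in\mathcal D(k)$. Consequently, the pieces of $X$ are open.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:U}, $\mathcal D$ is non-empty and $p$ lies on no line of $X$.

Let $d=4$. The blow-up of $p$ is a smooth cubic surface, in which the exceptional curve $E$ is a line. The conic residual to $E$ through the general point $\ell\in E(k)$ is smooth, and so has infinitely many $k$-points. Lemma~\ref{lem:nodal} applies to its image in $X$.

Let $d=3$. At a point lying on no line, the tangent plane section is an irreducible cubic with a double point. Thus $\ell$ cuts $2p+c$ on $X$, where $c\ne p$ lies on no line. On $D$ we have $p^D\sim2c-p$, so $p^D\ne c$. If $p^D=p$, then $3c\sim H$. The tangent line of $D$ at $c$ then lies in the tangent cone of $X\cap T_cX$. As this line and $\ell$ span the plane of $D$, this happens for at most two sections. For all other $D$ we have $p^D\notin\ell$, so $p^D$ determines $D$.

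Every orbit in $X(k)$ meets $U$. By Lemma~\ref{lem:collide}, it therefore meets an infinite piece.
\end{proof}

\section{Non-minimal surfaces}\label{sec:blow}

Call $X$ \emph{basic} if $X(k)$ is isomorphic to $X'(k)$, where $X'$ is a del Pezzo surface of degree $3$ or $4$, or a good admissible conic bundle. Admissible conic bundles are basic by Lemma~\ref{lem:good}. So are all del Pezzo surfaces of degree at least $3$, as one sees by blowing up general conjugate pairs. We have proved that basic surfaces are mobile and have open pieces.

\begin{prop}\label{prop:blow}
Let $Y\to X$ be a birational morphism onto a basic surface. Then $Y$ is mobile and its pieces are open. If $X$ has only one piece, so does $Y$.
\end{prop}

\begin{proof}
Suppose first that $Y$ is the blow-up of distinct points $p_1,\dots,p_m\in X(k)$, with exceptional curves $E_1,\dots,E_m$. The elements of $\Aut(X(k))$ fixing all the $p_i$ lift to $Y(k)$. Since $X$ is mobile, every tuple of distinct points outside the $E_i$ has an open orbit. By Lemma~\ref{lem:general}, $Y$ is mobile provided that the points of the $E_i(k)$ also have open orbits.

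Let $z\in E_1(k)$. It suffices to present $Y$, up to isomorphism of $Y(k)$, as a blow-up of distinct $k$-points of a basic surface with $z$ outside the exceptional curves. We may assume that $X$ is one of the surfaces $X'$ above, and we may move the $p_i$ into general position.

If $X$ is a good conic bundle, we can assume that the fibres of $\pi$ and $\pi\sigma$ through $p_1$ are smooth, are transversal at $p_1$, and contain no other $p_i$. The strict transform $E'$ of one of them misses $z$. Contracting $E',E_2,\dots,E_m$ gives an admissible conic bundle.

If $X$ has degree $4$, contracting $E_2,\dots,E_m$ gives a smooth cubic surface.

If $X$ has degree $3$, the blow-up of $p_1$ is a del Pezzo surface of degree $2$. Let $E'\ne E_1$ be the image of $E_1$ under its Geiser involution. By Proposition~\ref{prop:dpmobile} we can move $z,p_2,\dots,p_m$ off $E'$ while fixing $p_1$. Contracting $E',E_2,\dots,E_m$ gives a smooth cubic surface.

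Thus $Y$ is mobile. Let $x,y\in X(k)$ be different from the $p_i$, with $x\approx y$ in $X$. For any finite set $S$ outside the $E_i$ and avoiding $x,y$, we can send $x$ to $y$ while fixing $S$ and the $p_i$. By Lemma~\ref{lem:pieces}(2), $x\approx y$ in $Y$. Every orbit in $Y(k)$ contains such a point $x$, so the pieces of $Y$ are open. If $X$ has one piece, then one piece of $Y$ is dense, hence equal to $Y(k)$.

In general, factor $Y\to X$ into blow-ups of closed points. We claim that each intermediate surface has its set of $k$-points isomorphic to that of a blow-up of $X$ at distinct $k$-points. Indeed, a non-rational centre does not change the isomorphism class. A rational centre can be moved off the previous exceptional curves, by the case already treated. The claim follows by induction, and so does the proposition.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

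We begin with the obstructions. The argument follows the one given in \cite[\S\S3 and~9]{BM} for real surfaces.

\begin{lem}\label{lem:obstruction}
Suppose that $X$ is not geometrically rational, or that it has a birational morphism onto a minimal surface $X_0$ with $K_{X_0}^2+2\rho(X_0)\le4$. Then every orbit of $\Aut(X(k))$ in $X(k)^2$ has empty interior.
\end{lem}

\begin{proof}
By Baire's theorem, it suffices to show that each orbit lies in a countable union of proper closed subsets of $X_{\bar k}^2$.

If $X_{\bar k}$ is not ruled, $\Bir(X_{\bar k})$ is the automorphism group of its minimal model. This group is a countable union of cosets of an abelian variety of dimension at most $2$, whereas $\dim X^2=4$. If $X_{\bar k}$ is ruled over a curve $B$ of positive genus, the ruling is preserved, and the orbits of $\Aut(B)$ in $B^2$ have dimension at most one.

Let $X$ be geometrically rational. If $\rho(X_0)=2$, then $K_{X_0}^2\le0$, and there are at least eight singular fibres. By Theorem~\ref{thm:isk}(3), the group acts on the base of the conic bundle through a finite group.

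Finally, let $\rho(X_0)=1$ and $K_{X_0}^2\le2$. Without changing $X(k)$ up to isomorphism, we may assume that $X\to X_0$ is a sequence of blow-ups of $k$-points. By Theorem~\ref{thm:isk}(4), each $g\in\Bir(X)$ is a composition of isomorphisms, blow-ups of $k$-points and their inverses. So each curve contracted by $g$ is rational over $k$. Its image is a $k$-point at which $g^{-1}$ is not regular. It follows that $\Aut(X(k))=\Aut(X)$. This group is countable, because the kernel of its action on $\Pic(X_{\bar k})$ embeds in the finite group $\Aut(X_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). By Lemma~\ref{lem:obstruction}, (2) implies (3) for every $X_0$. Suppose that (3) holds for one $X_0$. By Theorem~\ref{thm:isk}(1), $X_0$ is a del Pezzo surface of degree at least $3$ or an admissible conic bundle. Proposition~\ref{prop:blow} and Lemma~\ref{lem:pieces} give (1), and also the existence and uniqueness of the invariant partition.

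The $R$-equivalence classes are open \cite[Corollary~1.5]{Ko99}. They are permuted by $\Aut(X(k))$, since the composition of a morphism $\PP^1\to X$ with an element of this group extends to a morphism. By Lemma~\ref{lem:pieces}(3), they are unions of pieces. For $k=\RR$, the connected components are unions of pieces for the same reason, and so each of them is a single piece.
\end{proof}

For Theorem~\ref{thm:one} we need one more geometric lemma. Its proof, by stabilising a Stein factorisation, is in the spirit of \cite{Ko00}.

\begin{lem}\label{lem:irred}
Let $X$ be a del Pezzo surface of degree $3$ or $4$ over an algebraically closed field of characteristic zero, and let $x\ne y$ be points of $X$. For large $N$, the rational map
\[\varphi_N\colon W^N\dashrightarrow X^2,\qquad(w_1,\dots,w_N)\mapsto f_{w_N}\cdots f_{w_1}(x,y),\]
is dominant and has geometrically irreducible generic fibre.
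\end{lem}

\begin{proof}
A general $f_w$ sends $x$ and $y$ to distinct points of $U$. Dominance for large $N$ then follows from Lemma~\ref{lem:span}, as in Proposition~\ref{prop:dpmobile}. Let $V_N\to X^2$ be the normalisation of $X^2$ in the algebraic closure of its function field inside that of $W^N$. We must show that this finite cover has degree one for large $N$.

Restrict the map $W^{N+1}\dashrightarrow V_{N+1}$ to a general slice $W^N\times\{w\}$. It factors through a dominant map $V_N\dashrightarrow V_{N+1}$ which lifts $f_w\times f_w$. So the degrees of the covers do not increase, and these lifts are birational for large $N$.

Suppose that such a $V_N$ is branched along a prime divisor $B\subset X^2$. For general $w$, the map $f_w\times f_w$ is a local isomorphism at a general point of $B$, and sends $B$ to one of the finitely many branch divisors of $V_{N+1}$. This image is therefore independent of the general $w$. Hence the fields $\xi_{w,\tau}$ are tangent to $B$. A general point of $B$ is off the diagonal, so Lemma~\ref{lem:span} shows that $B$ misses $U^2$. Thus $B$ is $C\times X$ or $X\times C$, for a curve $C$ whose image under a general $f_w$ is independent of $w$. This contradicts Lemma~\ref{lem:Gamma}. By purity $V_N\to X^2$ is \'etale, and it is trivial because $X^2$ is simply connected.
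\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If the group is $2$-transitive, Theorem~\ref{thm:main} applies. The pieces are infinite and are permuted, so there is only one, and the group is $n$-transitive for all $n$. It remains to prove that there is a single piece in cases (1) and (2).

\smallskip
(1) By Proposition~\ref{prop:blow}, it is enough to treat the surfaces of Theorem~\ref{thm:isk}(2). On $\PP^2$ the group $\mathrm{PGL}_3(k)$ is $2$-transitive. Elementary transformations at conjugate pairs reduce a Hirzebruch surface to a quadric or to a blow-up of $\PP^2$. Blowing up a general conjugate pair on a quadric gives a del Pezzo surface of degree $6$.

If $X$ has degree $5$ and $\rho(X)=1$, blowing up a general conjugate pair gives a cubic surface. The two exceptional lines have five pairwise disjoint common transversals. Their images in $X$ have anticanonical degree $3$, and $\Pic(X)=\ZZ K_X$, so none of them is defined over $k$. Contracting them gives a quadric $Q$ with $Q(k)\cong X(k)$.

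We may thus assume that $X$ is a del Pezzo surface of degree $6$. Fix a general point $p\in X(k)$ and a general rational direction $\ell$ at $p$. On a smooth anticanonical curve, a divisor $2p+a+b$ imposes independent conditions on the hyperplanes of $\PP^6$, so the curve can be deformed along with $(p,\ell,a,b)$. Hence there is a dense Zariski open subset $V\subset X^2$ with the following property: for $(a,b)\in V$, the blow-up of $a$ and $b$ is a quartic del Pezzo surface with a smooth section tangent to $\ell$ at $p$.

The anticanonical curves singular at $p$ define a birational morphism from the blow-up of $p$ onto a smooth quadric in $\PP^3$, contracting the three conics through $p$. Those with $\ell$ in their tangent cone correspond to the planes through the image of $\ell$. So a general pair $(x,y)\in V(k)$ lies on such a curve $C$, defined over $k$, geometrically integral, and smooth at $x$ and $y$. Since $C^2$ meets $V$, there is a conjugate pair of smooth points of $C$ in $V$. On its blow-up, Lemmas~\ref{lem:collide} and~\ref{lem:nodal} show that all but finitely many points of $C(k)$ lie in one piece. The pieces are closed, so $x\approx y$. The pieces are also open and $(x,y)$ is general, so there is only one.

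\smallskip
(2) Suppose that the conclusion fails for infinitely many finite places $v$. Choose a non-principal ultrafilter on this set of places; ``almost all'' refers to it. Let $k^*$ be the ultraproduct of the $L_v$. It is a henselian valued field whose residue field $\kappa$ is pseudo-finite of characteristic zero \cite{Ax}. Thus $\kappa$ has a quadratic extension, and every geometrically irreducible $\kappa$-variety has a Zariski dense set of $\kappa$-points. By Hensel's lemma we may identify $\kappa$ with a subfield of the valuation ring containing $L$.

The surface $Y_\kappa$ has a birational morphism onto a del Pezzo surface of degree at least $3$ or onto an admissible conic bundle. The reduction to degree $3$ or $4$, and Lemma~\ref{lem:good}, use only the Zariski density of conjugate pairs. We can therefore carry them out over $\kappa$. We obtain a surface $X$ over $\kappa$ which is del Pezzo of degree $3$ or $4$, or a good admissible conic bundle. By \L o\'s's theorem, these data give corresponding data $X_v$ over $L_v$ for almost all $v$. By Proposition~\ref{prop:blow}, almost all $X_v$ have several pieces.

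For $x,y\in X(k^*)$, write $x\approx y$ if $x_v\approx y_v$ for almost all $v$. We reach a contradiction by showing that any two points are equivalent. Denote reduction by $x\mapsto\tilde x\in X(\kappa)$.

Suppose that $X$ has degree $3$ or $4$, and that $\tilde x\ne\tilde y$. Apply Lemma~\ref{lem:irred} to $(\tilde x,\tilde y)$. For general $z\in X(\kappa)^2$, the fibre $\varphi_N^{-1}(z)$ contains a point of $W'(\kappa)^N$ at which $\varphi_N$ is smooth. By Hensel's lemma, a product of involutions $f_w$ with $w\in W'(k^*)$ sends $(x,y)$ to $z$. Such products preserve $\approx$, and we have just seen that they relate any two pairs with distinct reductions. The proof of Proposition~\ref{prop:dp} gives two distinct points $p^D,p^{D'}\in X(\kappa)$, which are equivalent by Lemma~\ref{lem:collide} over $L_v$. Hence $x\approx y$ whenever $\tilde x\ne\tilde y$. If $\tilde x=\tilde y$, compare both points with a third one.

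Suppose that $X$ is a good conic bundle, with fibrations $\pi_1,\pi_2$. Two $k^*$-points of a smooth fibre are equivalent, by Proposition~\ref{prop:conic}. Each $\kappa$-point lies on a smooth fibre of $\pi_1$ or $\pi_2$. By Hensel's lemma, in at most two steps along fibres we can replace any $x$ by an equivalent point with $\pi_1(\tilde x)$ outside a prescribed finite set.

Let $F,F'$ be the fibres of $\pi_1$ through $\tilde x,\tilde y$. We may thus assume that they are smooth. We may also assume that $\pi_2|_F$ and $\pi_2|_{F'}$ have disjoint branch loci, since a general $F'$ is transversal to any given fibre of $\pi_2$. As $\PP^1$ is simply connected, the curve $F\times_{\PP^1}F'$ is then geometrically irreducible. It has a $\kappa$-point above some $c\in\PP^1(\kappa)$ which is not a branch point and for which $\pi_2^{-1}(c)$ is smooth. By Hensel's lemma, $\pi_2^{-1}(c)$ meets the $\pi_1$-fibres through $x$ and $y$ in $k^*$-points. Hence $x\approx y$.
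\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The equation defines a smooth cubic surface $\tilde X$ over $\FF_4$. We again write $x\mapsto\tilde x$ for reduction. The only cubes in $\FF_4$ are $0$ and $1$. So $P=\tilde X(\FF_4)$ consists of the nine points obtained from $(1:\zeta:0:0)$, where $\zeta^3=1$, by permuting the first three coordinates. The tangent plane at $(1:\zeta:0:0)$ is $x_1=\zeta x_0$. It cuts out the three concurrent lines $x_2^3+\theta x_3^3=0$, which are defined over $\FF_{64}$ and conjugate. This accounts for all $27$ lines. Their Galois orbits are plane sections, so $\rho(X)=1$.

Let $k_1/k$ be a finite extension of degree a power of $2$. No line of $\tilde X$ is defined over its residue field. For distinct points $a,b$ over $k_1$ or over its residue field, let $a\circ b$ be the third point of the cubic on the line $ab$, and put $t_a(b)=a\circ b$. If $\tilde a\ne\tilde b$, then $a\circ b$ reduces to $\tilde a\circ\tilde b$. If $\tilde a=\tilde b=p\in P$, the reduced line is tangent at $p$ and meets $\tilde X$ only there. So the same formula holds with the convention $p\circ p=p$. For $p\in P$, the map $q\mapsto p\circ q$ is an involution of $P$.

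Call $g\in\Bir(X)$ \emph{compatible} if there is a permutation $\tilde g$ of $P$ such that $g(x)$ reduces to $\tilde g(\tilde x)$ for general $x\in X(k)$. The compatible maps form a group. We check that it contains the generators of Theorem~\ref{thm:isk}(4).

The automorphisms of a diagonal cubic surface in characteristic zero are monomial. Here their coefficients can be taken to be units, so they are compatible. The Geiser involutions $t_a$, with $a\in X(k)$, are compatible by the above.

Let $a,b$ be conjugate over a quadratic extension $k_1$, and put $c=a\circ b\in X(k)$. By \eqref{eq:f}, the Bertini involution centred at $\{a,b\}$ is $t_at_ct_b$. If $\tilde a\in P$, each factor preserves the set of $k_1$-points reducing into $P$ and induces a permutation of $P$. So the product is compatible.

Otherwise $\tilde a$ and $\tilde b$ are distinct conjugate points of $\tilde X(\FF_{16})\setminus P$. Let $p\in P$. It suffices to check that the two arguments are distinct at each step of
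\[\tilde a\circ\bigl(\tilde c\circ(\tilde b\circ p)\bigr),\]
for then the reduction of $t_at_ct_b(x)$ depends only on $\tilde x$, and the induced map of $P$ is an involution. First, $\tilde b\ne p$. Next, $\tilde b\circ p\notin P$, since otherwise $\tilde b$ would be in $P$; in particular $\tilde b\circ p\ne\tilde c$. Finally, $\tilde c\circ(\tilde b\circ p)=\tilde a$ would give $\tilde b\circ p=\tilde b$, so that $p$ would lie in the tangent plane at $\tilde b$. For $p=(1:\zeta:0:0)$ this means $\tilde b_0^2+\zeta\tilde b_1^2=0$, that is, $\tilde b_1=\zeta\tilde b_0$. Then $\tilde b$ would lie on one of the three lines through $p$, whose only $\FF_{16}$-point is $p$. This is a contradiction.

Hence every birational self-map is compatible. By continuity, $\Aut(X(k))$ permutes the nine fibres of the reduction map. By Lemma~\ref{lem:pieces}(3), each piece lies in one of them.

It remains to find $R$-equivalent points with given reductions $p\ne q$ in $P$. We use Manin's descent through quadratic extensions \cite{Man}. Let $k_n/k$ be unramified of degree $2^n$. Koll\'ar and Szab\'o \cite[Theorem~8]{KS} proved that $R$-equivalence is trivial on a variety with smooth projective separably rationally connected reduction, once the residue field is large in terms of the degree and the dimension. So such points exist over $k_n$ for large $n$.

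Suppose that $a,b\in X(k_{n+1})$ are $R$-equivalent and reduce to $p,q$. The $R$-equivalence classes are open, so we may assume that $a,b\notin X(k_n)$. They are $R$-equivalent as $k_n$-points of the Weil restriction of $X_{k_{n+1}}$. The rational map $x\mapsto x\circ\bar x$ from this variety to $X$ is regular at both. It preserves $R$-equivalence, which is a birational invariant of smooth projective varieties in characteristic zero \cite[Proposition~10]{CTS}. Thus $a\circ\bar a$ and $b\circ\bar b$ are $R$-equivalent in $X(k_n)$, and they reduce to $p\circ p=p$ and $q\circ q=q$. Descending to $n=0$ completes the proof.
\end{proof}

\begin{thebibliography}{ALNZ22}

\bibitem[ALNZ22]{ALNZ} S.~Asgarli, K.-W.~Lai, M.~Nakahara, S.~Zimmermann, \textit{Bijective Cremona transformations of the plane}, Selecta Math. (N.S.) \textbf{28} (2022).

\bibitem[Ax68]{Ax} J.~Ax, \textit{The elementary theory of finite fields}, Ann. of Math. \textbf{88} (1968), 239--271.

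\bibitem[BFSZ24]{BFSZ} F.~Bernasconi, A.~Fanelli, J.~Schneider, S.~Zimmermann, \textit{Explicit Sarkisov program for regular surfaces over arbitrary fields and applications}, arXiv:2404.03281.

\bibitem[BH07]{BH} I.~Biswas, J.~Huisman, \textit{Rational real algebraic models of topological surfaces}, Doc. Math. \textbf{12} (2007), 549--567.

\bibitem[BM11]{BM} J.~Blanc, F.~Mangolte, \textit{Geometrically rational real conic bundles and very transitive actions}, Compositio Math. \textbf{147} (2011), 161--187.

\bibitem[Can09]{Can} S.~Cantat, \textit{Birational permutations}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 1289--1294.

\bibitem[CTS77]{CTS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, \textit{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem[DM22]{DM} I.~Dolgachev, G.~Martin, \textit{Automorphisms of del Pezzo surfaces in characteristic $2$}, arXiv:2209.09082.

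\bibitem[HM09]{HM} J.~Huisman, F.~Mangolte, \textit{The group of automorphisms of a real rational surface is $n$-transitive}, Bull. London Math. Soc. \textbf{41} (2009), 563--568.

\bibitem[Isk79]{Is79} V.~A.~Iskovskikh, \textit{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 19--43.

\bibitem[Isk96]{Is96} V.~A.~Iskovskikh, \textit{Factorization of birational mappings of rational surfaces from the point of view of Mori theory}, Uspekhi Mat. Nauk \textbf{51} (1996), no.~4, 3--72.

\bibitem[KSH26]{KSH} D.~Kanevsky, J.~Salazar, M.~Harvey, \textit{$R$-equivalence on cubic surfaces I: existing cases with non-trivial universal equivalence}, arXiv:2603.19215.

\bibitem[Kol99]{Ko99} J.~Koll\'ar, \textit{Rationally connected varieties over local fields}, Ann. of Math. \textbf{150} (1999), 357--367.

\bibitem[Kol00]{Ko00} J.~Koll\'ar, \textit{Fundamental groups of rationally connected varieties}, Michigan Math. J. \textbf{48} (2000), 359--368.

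\bibitem[KM09]{KM} J.~Koll\'ar, F.~Mangolte, \textit{Cremona transformations and diffeomorphisms of surfaces}, Adv. Math. \textbf{222} (2009), 44--61.

\bibitem[KS03]{KS} J.~Koll\'ar, E.~Szab\'o, \textit{Rationally connected varieties over finite fields}, Duke Math. J. \textbf{120} (2003), 251--267.

\bibitem[Man86]{Man} Yu.~I.~Manin, \textit{Cubic forms: algebra, geometry, arithmetic}, 2nd ed., North-Holland, Amsterdam, 1986.

\end{thebibliography}

\end{document}
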